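\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\LR}{\mathcal{LR}_{\lambda,\mu}^{\nu}}
\newcommand{\clmn}{c_{\lambda,\mu}^{\nu}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\xy}{(x\,|\,y)}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\sgn}{sgn}

\title[The Equivariant Littlewood-Richardson Rule]
{A Short Proof of the Equivariant\\ Littlewood-Richardson Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

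\begin{abstract}
We give a short, self-contained proof of the equivariant
Littlewood-Richardson rule of Kreiman and Molev. Tableaux are built one box
at a time. When the Yamanouchi condition first fails, the sum over all ways
of filling the remaining boxes is symmetric in two variables, and
antisymmetrization removes the whole term. No involution or bijection on
tableaux is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}\label{s.introduction}

The first tableau rule for the structure constants $\clmn$ of the factorial
Schur functions was found by Molev and Sagan \cite{Mo-Sa}. These constants
specialize to those of the Schubert basis in the equivariant cohomology of
the Grassmannian, for which Knutson and Tao \cite{Kn-Ta} gave a puzzle rule
exhibiting Graham's positivity \cite{Gr}. Kreiman \cite{Kr1} and Molev
\cite{Mo} then independently obtained a positive rule in terms of barred
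tableaux. Molev's proof adapts the recurrence and the bijection of
\cite{Mo-Sa}. Kreiman's adapts Stembridge's proof \cite{St} of the classical
rule: a product is expanded completely into alternants, and the unwanted
terms are cancelled in pairs. Most of the work lies in constructing the
pairing.

We prove the Kreiman-Molev rule without any pairing. We also use alternants,
but we expand the product one box at a time, and we discard an unwanted term
as soon as it appears. At that moment the unfilled boxes still carry their
original factorial Schur weights, with no bars. Their total weight is
symmetric in two adjacent variables, by a telescoping sum, and this forces
the term to vanish. The argument starts from the tableau definition of the
factorial Schur functions, and proves their symmetry and their bialternant
formula along the way. It also gives the Molev-Sagan rule for skew shapes and
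two sets of parameters.

\section{Statement of Results}\label{s.results}

We follow the conventions of \cite{Kr1}. Fix an integer $d\geq1$, and put
$k'=d+1-k$ and $\rho=(d-1,\ldots,1,0)$. Write $\bN=\{0,1,2,\ldots\}$, and let
$\cP_d$ be the set of \textbf{partitions}, that is, of weakly decreasing
vectors in $\bN^d$. The zero partition is written $\emptyset$. Throughout,
$\lambda,\mu,\nu\in\cP_d$. The \textbf{content} $\omega(w)\in\bN^d$ of a word
$w$ in the letters $1,\ldots,d$ records how often each letter occurs. A word
is \textbf{Yamanouchi} if the content of each of its initial segments is a
partition.

\subsection{Defining the Structure Constants}

The \textbf{reverse Young diagram} $\mu$ is the Young diagram of $\mu$ turned
through $180$ degrees. Its rows are counted from the bottom and its columns
from the right. A filling of a diagram is \textbf{semistandard} if it weakly
increases from left to right in rows and strictly increases downward in
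columns. Let $\cR(\mu)$ be the set of \textbf{reverse tableaux}, the
semistandard fillings of the reverse diagram $\mu$ by $1,\ldots,d$. For an
entry $a$ of value $|a|$, in row $r(a)$ and column $c(a)$ of $\mu$, put
\[
f(a)=|a|'+c(a)-r(a).
\]
This is positive, because $r(a)-1$ distinct larger values lie below $a$. The
\textbf{factorial Schur function} in the variables $x_1,\ldots,x_d$ and
$y_1,y_2,\ldots$ is
\begin{equation}\label{e.schur}
s_\mu\xy=\sum_{R\in\cR(\mu)}\ \prod_{a\in R}\bigl(x_{a}-y_{f(a)}\bigr).
\end{equation}
It is symmetric in $x$ (this is a case of Lemma \ref{l.symmetry} below), and
its part of top degree in $x$ is the Schur polynomial $s_\mu(x)$. So these
functions are a $\bZ[y]$-basis of the symmetric polynomials in $x$ over
$\bZ[y]$, and there are unique $\clmn\in\bZ[y]$ with
\[
s_\lambda\xy\,s_\mu\xy=\sum_{\nu\in\cP_d}\clmn\,s_\nu\xy.
\]

\subsection{Computing the Structure Constants}

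The diagram $\lambda*\mu$ consists of the reverse diagram $\mu$ and, to its
northeast, the ordinary Young diagram $\lambda$. The two share no row or
column. A \textbf{skew barred tableau} $L$ is a semistandard filling of
$\lambda*\mu$ by $1,\ldots,d$ in which some of the entries of $\mu$ are
marked with bars. Entries are always read column by column from right to
left, each column from the top down. The unbarred entries, read in this
order, form the \textbf{unbarred column word} $L^u$. Those read before an
entry $a$ form the word $L^u_{<a}$.

\begin{defn}
The set $\LR$ of \textbf{equivariant Littlewood-Richardson skew tableaux}
consists of the skew barred tableaux $L$ of shape $\lambda*\mu$ for which
$L^u$ is Yamanouchi and $\omega(L^u)=\nu$.
\end{defn}

\noindent In such a tableau, row $i$ of $\lambda$, counted from the top,
contains only $i$'s. Indeed, its entries are at least $i$. By induction on
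$i$, only letters less than $i$ are read before its rightmost entry, so that
entry is at most $i$.

The weight of a skew barred tableau $L$ is
\begin{equation}\label{e.c_L}
c_L=\prod_{a\in L\text{ barred}}\bigl(y_{e(a)}-y_{f(a)}\bigr),
\qquad\text{where}\quad e(a)=|a|'+\omega(L^u_{<a})_{|a|}.
\end{equation}
Our purpose is to prove the following rule, which is
\cite[Theorem 2.4]{Kr1}; see also \cite[Theorem 2.1]{Mo}.

\begin{thm}[Kreiman, Molev]\label{t.main}
$\displaystyle \clmn=\sum_{L\in\LR}c_L$.
\end{thm}

\begin{ex}
Take $d=2$ and $\lambda=\mu=(1,0)$. The box of $\mu$ may hold $1$, $2$,
$\ol1$ or $\ol2$, and the weights are $1$, $1$, $y_3-y_2$ and $y_1-y_1$.
Hence $s_{(1,0)}^2=s_{(2,0)}+s_{(1,1)}+(y_3-y_2)s_{(1,0)}$.
\end{ex}

\subsection{Positivity}

The first part of the next proposition says that every nonzero term of
Theorem \ref{t.main} is positive in Graham's sense. The second part will give
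the bialternant formula. Both appear in \cite{Kr1}.

\begin{prop}\label{p.positivity}
Let $L\in\LR$ and suppose that $c_L\neq0$.
\begin{itemize}
\item[(i)] Every barred entry $a$ of $L$ satisfies $e(a)-f(a)\geq r(a)>0$.
\item[(ii)] If $\lambda=\emptyset$, then $L$ has no bars, and each of its
columns reads $1,2,3,\ldots$ from the top.
\end{itemize}
\end{prop}

\subsection{Relation to Earlier Proofs}

The closest work is that of Stembridge \cite{St} and Kreiman \cite{Kr1}. From
\cite{St} we take the use of alternants, the focus on the first failure of
the Yamanouchi condition, and the derivation of the bialternant formula from
the case $\lambda=\emptyset$. The identity (\ref{e.split}), which produces
the bars, is the inductive step of \cite[Lemma 7.1]{Kr1}, and Section
\ref{s.positivity} condenses \cite[Section 4]{Kr1}. The division of entries
into free and locked ones is due to Bender and Knuth \cite{Be-Kn}, and our
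check at the boundary of the filled region has a counterpart in
\cite[Lemma 8.1]{Kr1}. Reducing the symmetry of a tableau sum to two
variables and one row is a standard device (compare
\cite[Section 11]{Ok-Ol}). So is the telescoping sum (\ref{e.telescope}),
which is used for another purpose in \cite{Mo-Sa} and \cite{Mo}.

What we add is the invariant of Lemma \ref{l.invariant}, in which the
unfilled part of the tableau is left unexpanded. After a complete expansion,
the unwanted barred tableaux need not cancel in pairs (Example
\ref{ex.block}). The proof in \cite[Sections 6--8]{Kr1} splits them further
into hatted tableaux, builds involutions on these by a three-step algorithm,
and follows the indices $e(a)$ and $f(a)$ through the algorithm. Here none of
this is needed, since Lemma \ref{l.symmetry} involves neither bars nor the
indices $e(a)$.

The other proofs known to us also use more machinery. Those of \cite{Mo-Sa}
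and \cite{Mo} rest on Okounkov's vanishing theorem, a recurrence for the
structure constants, and a weight-preserving bijection that verifies the
recurrence. The puzzle rule is proved by a recurrence in \cite{Kn-Ta} and by
the Yang-Baxter equation in \cite{ZJ}, and passing from puzzles to Theorem
\ref{t.main} takes a further bijection \cite[Section 9]{Kr1}. The simpler
involutions of \cite{Kr2} concern expansions in ordinary Schur functions.
Rules with other indexing sets have been given by Thomas and Yong
\cite{Th-Yo} and, for certain products of double Schubert polynomials, by
Samuel \cite{Sa}.

Section \ref{s.prefixes} sets up notation for partly filled tableaux, and
Section \ref{s.positivity} proves Proposition \ref{p.positivity}. Section
\ref{s.main} deduces Theorem \ref{t.main} from two lemmas, which are proved
in Sections \ref{s.symmetry} and \ref{s.invariant}.

\section{Partial Tableaux}\label{s.prefixes}

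Let $t$ be an integer between $0$ and the number of boxes of $\mu$. Take a
skew barred tableau of shape $\lambda*\mu$ in which, for every $i$, row $i$
of $\lambda$ is filled with $i$'s. Erase all entries of $\mu$ except the
first $t$ in reading order. We call the result $P$ a \textbf{prefix of length
$t$}. The word $P^u$ and the weight $c_P$ are defined from the remaining
entries exactly as $L^u$ and $c_L$ were. We say that $P$ is
\textbf{Yamanouchi} if $P^u$ is.

A \textbf{completion} of $P$ is a reverse tableau $R\in\cR(\mu)$ that has the
same values as $P$ in the first $t$ boxes of $\mu$. Thus a completion carries
no bars. Writing $R\setminus P$ for its other entries, we define the
\textbf{tail} of $P$ to be
\begin{equation}\label{e.tail}
F_P=\sum_{R\text{ a completion of }P}\ \prod_{a\in R\setminus P}
\bigl(x_a-y_{f(a)}\bigr).
\end{equation}
The only prefix of length $0$ is Yamanouchi, and it has
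$\omega(P^u)=\lambda$, $c_P=1$ and $F_P=s_\mu\xy$. The Yamanouchi prefixes of
full length are the equivariant Littlewood-Richardson skew tableaux of shape
$\lambda*\mu$, and their tails equal $1$.

\section{Proof of the Positivity Property}\label{s.positivity}

\begin{proof}[Proof of Proposition \ref{p.positivity}]
Let $b_c$ be the value at the bottom of column $c$ of $\mu$. Let the
partition $\nu^{(c)}$ be the content of the unbarred entries in $\lambda$ and
in columns $1,\ldots,c$ of $\mu$. We show by induction on $c\geq1$ that
\begin{equation}\label{e.bound}
\nu^{(c)}_k\geq c\qquad\text{for all }k\leq b_c.
\end{equation}
It is enough to treat $k=b_c$. We have $\nu^{(c-1)}_k\geq c-1$, trivially if
$c=1$, and otherwise because $b_c\leq b_{c-1}$. If the bottom entry $a$ of
column $c$ is unbarred, it supplies one more $k$. If it is barred, then
$\nu^{(c-1)}_k-(c-1)=e(a)-f(a)$, which is nonzero since $c_L\neq0$. In both
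cases (\ref{e.bound}) follows.

(i) A barred entry $a$ in column $c$ has $|a|\leq b_c$, so
$e(a)-f(a)=\nu^{(c)}_{|a|}-c+r(a)\geq r(a)$.

(ii) No column repeats a value. So when $\lambda=\emptyset$, (\ref{e.bound})
forces column $c$ to contain an unbarred $k$ for every $k\leq b_c$, and these
entries fill the column.
\end{proof}

\section{The Box-by-Box Expansion}\label{s.main}

For $\xi\in\bN^d$ put
$\xy^\xi=\prod_{k=1}^d(x_k-y_1)\cdots(x_k-y_{\xi_k})$. Let $S_d$ act by
permuting $x_1,\ldots,x_d$, and define
\[
\cA=\sum_{\sigma\in S_d}\sgn(\sigma)\,\sigma,
\qquad a_\xi\xy=\cA\bigl(\xy^\xi\bigr).
\]
The operator $\cA$ commutes with multiplication by any polynomial symmetric
in $x$, and it annihilates any polynomial symmetric in some pair
$x_i,x_{i+1}$. Also $a_\rho\xy\neq0$, since its part of top degree in $x$ is
the Vandermonde determinant.

\begin{lem}\label{l.symmetry}
Let $1\leq i<d$. If a prefix $P$ has length $0$, or if its last entry has
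value $i+1$, then $F_P$ is symmetric in $x_i$ and $x_{i+1}$.
\end{lem}

\begin{lem}\label{l.invariant}
For a prefix $P$, put
$W(P)=c_P\,\cA\bigl(\xy^{\rho+\omega(P^u)}F_P\bigr)$. Then for each length
$t$,
\[
a_{\lambda+\rho}\xy\,s_\mu\xy=\sum_P W(P),
\]
where $P$ runs over the Yamanouchi prefixes of length $t$.
\end{lem}

\noindent For prefixes of full length, Lemma \ref{l.invariant} reads as
follows.

\begin{cor}\label{c.alternants}
$\displaystyle a_{\lambda+\rho}\xy\,s_\mu\xy
=\sum_{\nu\in\cP_d}\ \sum_{L\in\LR}c_L\,a_{\nu+\rho}\xy$.
\end{cor}

\noindent Take $\lambda=\emptyset$. The unbarred filling of $\mu$ whose
columns all read $1,2,3,\ldots$ is semistandard and Yamanouchi, with content
$\mu$ and weight $1$. By Proposition \ref{p.positivity}(ii), no other tableau
contributes. This gives the bialternant formula (see \cite{Go-Gr},
\cite{Mac}).

\begin{cor}\label{c.bialternant}
$a_\rho\xy\,s_\mu\xy=a_{\mu+\rho}\xy$.
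\end{cor}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Corollary \ref{c.bialternant}, we may substitute
$a_{\lambda+\rho}=a_\rho s_\lambda$ and $a_{\nu+\rho}=a_\rho s_\nu$ in
Corollary \ref{c.alternants}. Cancel $a_\rho$ and compare the coefficients of
$s_\nu$.
\end{proof}

\begin{ex}\label{ex.block}
Let $d=2$, $\lambda=(3,3)$ and $\mu=(3,0)$. The prefix $P$ of length $1$
ending in an unbarred $2$ is not Yamanouchi. It has
$\rho+\omega(P^u)=(4,4)$ and
\[
F_P=\frac{g(x_1)-g(x_2)}{x_1-x_2},\qquad g(u)=(u-y_2)(u-y_3)(u-y_4),
\]
so visibly $W(P)=0$. A complete expansion would replace $W(P)$ by twelve
terms $c_L\,a_{\rho+\omega(L^u)}$. The six with one bar come from the
fillings $\ol1\,1\,2$, $1\,\ol1\,2$, $1\,\ol2\,2$ and $\ol1\,2\,2$,
$\ol2\,2\,2$, $2\,\ol2\,2$ of $\mu$. Their sum is
\begin{multline*}
\bigl[(y_6-y_4)+(y_5-y_3)+(y_5-y_2)\bigr]a_{(5,4)}\\
-\bigl[(y_5-y_4)+(y_6-y_3)+(y_5-y_2)\bigr]a_{(5,4)}.
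\end{multline*}
This is zero, but the six terms do not cancel in pairs.
\end{ex}

\begin{rem}
The proofs of the two lemmas never use that $y_{f(a)}$ and $y_{e(a)}$ belong
to the same sequence of variables. They also apply when $\mu$ is replaced by
a reverse skew diagram $\mu/\kappa$, because such a diagram contains a
$2\times2$ block whenever it contains the upper left and lower right boxes of
the block. So let $(w_m)_{m\in\bZ}$ be new variables, and write $w_{f(a)}$
for $y_{f(a)}$ in (\ref{e.schur}), (\ref{e.c_L}) and (\ref{e.tail}). The same
argument, together with Corollary \ref{c.bialternant}, gives
\[
s_\lambda\xy\,s_{\mu/\kappa}(x\,|\,w)
=\sum_L\ s_{\omega(L^u)}\xy
\prod_{a\in L\text{ barred}}\bigl(y_{e(a)}-w_{f(a)}\bigr),
\]
summed over the skew barred tableaux $L$ of shape $\lambda*(\mu/\kappa)$ with
$L^u$ Yamanouchi. This is the Molev-Sagan rule \cite[Theorem 3.1]{Mo-Sa}, in
the form given in \cite[Section 2]{Mo}.
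\end{rem}

\section{Proof of Lemma \ref{l.symmetry}}\label{s.symmetry}

Let $j$ be the column of $\mu$ holding the last entry of $P$, with $j=0$ if
$P$ has length $0$. In a completion $R$, the entries of $R\setminus P$ in
column $j$ lie below an $i+1$, so they exceed $i+1$. Hence $x_i$ and
$x_{i+1}$ enter (\ref{e.tail}) only through the columns $c>j$, which lie
wholly outside $P$. Call an entry $i$ or $i+1$ in such a column
\textbf{locked} if the column contains both values, and \textbf{free}
otherwise. A \textbf{run} is a maximal string of adjacent boxes in one row
with free entries.

We claim that refilling the runs of $R$ with arbitrary weakly increasing
strings of $i$'s and $(i+1)$'s always gives a completion, which then has the
same runs. Columns stay strict, since the column of a free entry has no other
$i$ or $i+1$. For the rows, we must show that a run has no $i$ immediately to
its right and no $i+1$ immediately to its left. Such an $i$ would be locked
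or in column $j$, and in either case it would have an $i+1$ just below it.
Such an $i+1$ would be locked, so it would have an $i$ just above it. Either
way, an end of the run would lie in a $2\times2$ block of $\mu$ whose upper
left entry is at least $i$ and whose lower right entry is at most $i+1$. By
semistandardness this block is
\[
\begin{array}{|c|c|}\hline i&i\\ \hline i+1&i+1\\ \hline\end{array}\ ,
\]
which has no free entry. This contradiction proves the claim.

Group together the completions that have the same runs and agree outside
them. By the claim, the contribution of a group to $F_P$ is a product of one
factor for each locked pair, one factor for each run, and factors not
involving $x_i$ or $x_{i+1}$. We check that each factor is symmetric.

Write $u=x_i$, $v=x_{i+1}$ and $z_m=y_{d-i+m}$. In a box in row $r$ and
column $c$, with $c-r=m$, an entry $i$ contributes $u-z_{m+1}$ and an entry
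$i+1$ contributes $v-z_m$. So a locked pair whose lower box has $c-r=m$
contributes $(u-z_m)(v-z_m)$. Suppose that along a run $c-r$ takes the values
$p,\ldots,q-1$ from right to left. Summing over its fillings gives the factor
\begin{equation}\label{e.telescope}
\sum_{l=p}^{q}\ \prod_{m=p}^{l-1}(v-z_m)\prod_{m=l+1}^{q}(u-z_m)
=\frac{\prod_{m=p}^q(u-z_m)-\prod_{m=p}^q(v-z_m)}{u-v}.
\end{equation}
To see the equality, multiply the $l$-th term by $u-v=(u-z_l)-(v-z_l)$; the
sum then telescopes. Both kinds of factor are symmetric in $u$ and $v$, and
hence so is $F_P$. \qed

\section{Proof of Lemma \ref{l.invariant}}\label{s.invariant}

We use induction on $t$. The prefix $P$ of length $0$ has tail $s_\mu\xy$,
which is symmetric in $x$ by Lemma \ref{l.symmetry}. Therefore
$W(P)=a_{\lambda+\rho}\xy\,s_\mu\xy$.

Now let $P$ be a Yamanouchi prefix of length $t$ whose first empty box lies
in row $r$ and column $c$, and put $\xi=\rho+\omega(P^u)$. The prefixes of
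length $t+1$ that extend $P$ are $Pk$ and $P\ol k$, obtained by writing $k$
or $\ol k$ in this box, where $k$ ranges over the values that completions of
$P$ have there. The new entry has indices $e_k=k'+\omega(P^u)_k=\xi_k+1$ and
$f_k=k'+c-r$. Sorting the completions by $k$ gives
\[
F_P=\sum_k(x_k-y_{f_k})F_{Pk},\qquad F_{Pk}=F_{P\ol k}.
\]
Let $\varepsilon_k$ be the $k$-th unit vector. Since
$x_k-y_{f_k}=(x_k-y_{\xi_k+1})+(y_{e_k}-y_{f_k})$, we have
\begin{equation}\label{e.split}
\xy^\xi\,(x_k-y_{f_k})=\xy^{\xi+\varepsilon_k}+(y_{e_k}-y_{f_k})\,\xy^\xi.
\end{equation}
Multiply this by $c_PF_{Pk}$, sum over $k$, and apply $\cA$. As $c_{Pk}=c_P$
and $c_{P\ol k}=(y_{e_k}-y_{f_k})c_P$, the result is
\[
W(P)=\sum_k\bigl(W(Pk)+W(P\ol k)\bigr).
\]

Every Yamanouchi prefix of length $t+1$ occurs on the right for exactly one
such $P$. It remains to show that $W(Q)=0$ when an extension $Q$ on the right
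is not Yamanouchi. In that case the new entry is an unbarred $i+1$, for some
$i$ with $\omega(P^u)_i=\omega(P^u)_{i+1}$. Then coordinates $i$ and $i+1$ of
$\rho+\omega(Q^u)$ are equal, so $\xy^{\rho+\omega(Q^u)}$ is symmetric in
$x_i$ and $x_{i+1}$. So is $F_Q$, by Lemma \ref{l.symmetry}. Hence $\cA$
annihilates their product, and $W(Q)=0$. \qed

\end{document}
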